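\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Km}{\mathrm{Km}_3}
\newcommand{\NKS}{\mathrm{N}_{KS}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\NS}{NS}

\begin{document}

\title[Counting Kummer structures with Hermitian forms]
{Counting Kummer structures on generalized Kummer surfaces with Hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the K3 surface that resolves the quotient of an abelian surface
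$A$ of Picard number $3$ by a symplectic group of order $3$. Roulleau related
the number of Kummer structures on $X$ to the elliptic points of the Shimura
curve of $\End(A)$, and showed that this order is principal. We give a short
proof of his theorem, based on binary Hermitian forms over the Eisenstein
integers. It gives the exact number in all cases, including those where only
a bound was known, and it corrects a factor $2$ in one case. A conjecture of
Cartwright and Roulleau on quaternions of order $3$ also follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex abelian surface of Picard number $3$, and let $G_A$ be a
group of order $3$ acting symplectically on $A$. Resolving the nine cusps of
$A/G_A$ gives a K3 surface of Picard number $19$, the generalized Kummer
surface $X=\Km(A,G_A)$. We want to count the Kummer structures on $X$, that
is, the complex $2$-tori with such a group $(B,G_B)$, taken up to
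isomorphism, for which $\Km(B,G_B)\simeq X$. Their number is denoted by
$\NKS(X)$.

The classes of $\NS(X)$ orthogonal to the $18$ exceptional curves are the
multiples of one class $L_X$. Its square $\ell=L_X^2$ is positive and
congruent to $0$ or $2$ modulo $6$. We put
\[
d=\ell/\gcd(\ell,6),\qquad s=\text{the number of distinct primes dividing }d.
\]
The ring $\OO=\End(A)$ is an order in an indefinite quaternion algebra $H$.
As usual, a left $\OO$-ideal is a lattice $I\subset H$ whose left order
$\{y\in H\mid yI\subset I\}$ is $\OO$. Let $\OO^1\subset\OO^*$ be the group
of units of norm $1$, and let $e_3(\OO)$ be the number of $\OO^1$-conjugacy
classes of subgroups of order $3$ in $\OO^*$. This is the number of elliptic
points of order $3$ on the Shimura curve of $\OO^1$.

\begin{thm}\label{thm:main}
i) Suppose that $d>1$, which holds whenever $\OO$ is contained in a skew
field. Then
\[
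\NKS(X)=2^{s-1}=
\begin{cases}
\frac12e_3(\OO)&\text{if }9\nmid\ell,\\
e_3(\OO)&\text{if }\ell\equiv18\bmod54,\\
\frac12e_3(\OO)&\text{if }\ell\equiv36\bmod54,\\
\frac13e_3(\OO)&\text{if }\ell\equiv0\bmod54.
\end{cases}
\]
If $d=1$, then $\NKS(X)=e_3(\OO)=1$.

ii) Every left $\OO$-ideal is principal.
\end{thm}

This is a sharpened and corrected form of the main theorem of Roulleau
\cite[Theorem 3 and Section 4.3]{R}. He obtains ii) and, when $H$ is a skew
field, the value $\frac12e_3(\OO)$ in the first line and the bound
$2e_3(\OO)$ in the last two. In the second line he states the value
$2e_3(\OO)$, and \emph{that value is not correct}; see Example \ref{ex:180}.
The factor $2$ comes from counting $A$ and its dual $\hat A$ separately when
$A$ has no principal polarization. But an abelian variety can be self-dual
without being principally polarizable (see for instance \cite{BB}), and here
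we have:

\begin{thm}\label{thm:dual}
The surface $A$ is isomorphic to $\hat A$. Every Kummer structure $(B,G_B)$
on $X$ satisfies $B\simeq A$.
\end{thm}

Let us compare the two approaches. In \cite{R} one computes $\NS(A)$, its
genus and generators of $\End(A)$, and one classifies the orders containing
the Eisenstein integers. The argument then uses the results of Miranda and
Morrison on lattices, the counting formula for Fourier--Mukai partners (see
\cite{HLOY}), the case by case comparison of the transcendental lattices of
$A$ and $X$ by Roulleau and Sarti \cite{RS1,RS2}, and the modular
interpretation of Shimura curves together with their lack of real points. We
need none of these. The local-global principle for quaternary quadratic forms
gives ii) directly, and ii) leads to Theorem \ref{thm:dual}. A conjugacy
class of automorphisms of order $3$ is then described by one element of a
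discriminant group, and the Kummer structures become the solutions
$\pm x\bmod 2d$ of
\[
x^2\equiv1\bmod4d.
\]

Several ideas are borrowed. As in \cite{R}, we start from Barth's work on
lattices and periods \cite{Barth}. The reduction to transcendental lattices
follows Hosono, Lian, Oguiso and Yau \cite{HLOY} and \cite{RS1,RS2}. Gluing
along discriminant groups is Nikulin's method \cite{Nikulin}, and the final
count resembles Oguiso's count of Fourier--Mukai partners in Picard number
one \cite{Oguiso}. The Hermitian model of a lattice of signature $(3,1)$ is
classical in the study of Bianchi groups, see \cite{JM}. Our proof of ii) is
in the spirit of Eichler's class number theorem, and a local computation
similar to that of Lemma \ref{lem:rep} occurs in \cite[Section 2]{CR}.

Section 2 describes tori with an automorphism of order $3$ by Hermitian
forms. In Section 3 we prove that $\OO$ is principal and deduce that $A$ is
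determined by its transcendental lattice. Section 4 contains the count, and
Section 5 some consequences.

\section{Hodge theory: the invariant lattice and Hermitian forms}

\subsection{Notations and quoted results}

Let $j=e^{2\pi i/3}$, $E=\ZZ[j]$ and $r=j-\bar j=\sqrt{-3}$. Put
$\tau(z)=(z-\bar z)/r$, so that $\tau(m+nj)=n$. The pairing $\tau(zz')$ on
$E$ is perfect. The dual of a lattice $M$ is $M^*$, and $M(3)$ is $M$ with
its form multiplied by $3$.

The \emph{period} of a complex $2$-torus or K3 surface $Y$ is the line
$H^{2,0}(Y)$. A Hodge isometry is an isometry respecting periods. The
transcendental lattice $T(Y)=\NS(Y)^\perp$ is the smallest primitive
sublattice of $H^2(Y,\ZZ)$ whose complexification contains the period.

Automorphisms of tori fix the origin. A \emph{pair} $(B,J)$ is a complex
$2$-torus with a symplectic automorphism of order $3$. Its \emph{invariant
lattice} is $M=H^2(B,\ZZ)^J$; it contains $T(B)$.

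Besides the Hasse--Minkowski theorem, we use the following results.
\begin{enumerate}
\item[(A)] For a pair $(B,J)$, the orthogonal complement of the $18$
exceptional curves in $H^2(\Km(B,J),\ZZ)$ is Hodge isometric to $M^*(3)$, by
one third of the pull-back \cite[Section 1.3, Proposition]{Barth}.
\item[(B)] Two projective K3 surfaces of Picard number at least $12$ with
Hodge isometric transcendental lattices are isomorphic
\cite[Section 6]{Mukai}.
\item[(C)] If two complex $2$-tori $A,B$ have Hodge isometric lattices
$H^2(\cdot,\ZZ)$, then $B\simeq A$ or $B\simeq\hat A$ \cite{Shioda}.
\item[(D)] If $A$ is an abelian surface of Picard number $3$, then
$\End(A)\otimes\QQ$ is an indefinite quaternion algebra over $\QQ$, possibly
split (Albert's classification, \cite[Chapter 5]{BL}).
\item[(E)] A nondegenerate indefinite integral quadratic form in at least
four variables represents over $\ZZ$ each nonzero integer that it represents
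over every $\ZZ_p$ \cite[Chapter 9, Theorem 1.5]{Cassels}.
\end{enumerate}

\subsection{The invariant lattice}\label{sec:inv}

Let $(B,J)$ be a pair. The eigenvalues of $J$ on the tangent space are $j$
and $\bar j$. Hence $\Lambda=H_1(B,\ZZ)$ is a free $E$-module of rank $2$,
with $j$ acting as $J$. Choose a basis, with coordinates $z_1,z_2$. The
identification $\Lambda\otimes\RR=\CC^2$ is holomorphic on one eigenline of
$J$ and antiholomorphic on the other, so it reverses the orientation.

We view $H^2(B,\ZZ)$ as the group of alternating forms on $\Lambda$. Any
integral bilinear form on $\Lambda$ is $\tau\circ h$ for a unique $E$-valued
form $h$ that is $E$-linear in the second variable. It is $J$-invariant and
alternating exactly when $h$ is Hermitian. Writing $h^2$ for the
self-intersection, we get
\begin{equation}\label{eq:M}
M=\Bigl\{h=\begin{pmatrix}a&b\\ \bar b&c\end{pmatrix}\Bigm|
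a,c\in\ZZ,\ b\in E\Bigr\},\qquad h^2=-2\det h=2(|b|^2-ac).
\end{equation}
To check the last formula, diagonalize $h$ by an element of $SL_2(\CC)$. Then
$\tau\circ h=a\,dm_1\wedge dn_1+c\,dm_2\wedge dn_2$, where $z_k=m_k+n_kj$,
and the minus sign comes from the orientation.

Thus $M\simeq U\oplus A_2$, where $U$ is the hyperbolic plane and $A_2$ is
the positive hexagonal lattice. The dual $M^*$ is given by $a,c\in\ZZ$ and
$b\in r^{-1}E$. These are the Hermitian forms with $h(x,x)\in\ZZ$ for all
$x\in\Lambda$. Since norms from $E$ are $0$ or $1$ modulo $3$, we have
\begin{equation}\label{eq:23}
h^2\in\tfrac23+2\ZZ\quad\text{for all }h\in M^*\setminus M.
\end{equation}
By (A) and \eqref{eq:23}, the lattice $P=M^*\cap(T(B)\otimes\QQ)$ satisfies
\begin{equation}\label{eq:P}
T(\Km(B,J))\simeq P(3),\qquad T(B)=\{t\in P\mid t^2\in2\ZZ\}.
\end{equation}

Fix an orientation of the space of Hermitian matrices. A change of basis of
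$\Lambda$ acts by $h\mapsto{}^t\bar ghg$, which preserves this orientation
because $GL_2(\CC)$ is connected. So the invariant lattice of every pair is
oriented. Replacing $J$ by $J^{-1}$ changes the matrix $h$ of a given class
into $-\bar h$, and therefore reverses the orientation of $M$.

\subsection{A Torelli theorem for pairs}

\begin{prop}\label{prop:torelli}
i) Let $M'$ be an even lattice of signature $(3,1)$ and determinant $-3$, and
let $\omega\in M'\otimes\CC$ satisfy $\omega^2=0$ and
$\omega\cdot\bar\omega>0$. Then $(M',\CC\omega)$ is Hodge isometric to the
invariant lattice of a pair.

ii) Two pairs are isomorphic if and only if there is an orientation
preserving Hodge isometry between their invariant lattices.
\end{prop}

\begin{proof}
i) The lattice $M'$ is isotropic over every $\QQ_p$, since it is unimodular
at $p\ge5$ and $-3$ is not a square in $\QQ_2$ or $\QQ_3$
\cite[Chapter IV, Theorem 6]{Serre}. By Hasse--Minkowski it has a primitive
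isotropic vector $e$. If $e\cdot M'=n\ZZ$, then $n^2$ divides $3$. So $e$
lies in a copy of $U$. The complement of $U$ is even and positive definite,
of rank $2$ and determinant $3$, hence is $A_2$. We may therefore take for
$M'$ the lattice \eqref{eq:M}.

We now argue as in \cite[Section 2.1]{Barth}. As $\omega\wedge\omega=0$, we
can write $\omega=\xi_1\wedge\xi_2$ with $\RR$-linear maps
$\xi_k:E^2\otimes\RR\to\CC$, whose span is determined by $\CC\omega$. As
$\omega\wedge\bar\omega\ne0$, they are coordinates for a complex structure on
$(E^2\otimes\RR)/E^2$, the only one with period $\CC\omega$. Multiplication
by $j$ fixes $\omega$, so it is holomorphic and symplectic.

ii) The condition is clearly necessary. Since a complex structure is
determined by its period, the converse follows if every $\sigma\in SO(M)$ has
the form $h\mapsto\pm{}^t\bar ghg$ with $g\in GL_2(E)$.

A primitive isotropic element of $M$ is a Hermitian form of rank one. Using a
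basis that contains a generator of its kernel, we see that it is
$\pm|\xi|^2$ for an $E$-linear form $\xi:E^2\to E$. By \eqref{eq:M}, the
intersection number of $|\xi|^2$ and $|\eta|^2$ is $-|\det(\xi,\eta)|^2$.
Hence $\sigma$ sends $(|z_1|^2,|z_2|^2)$ to $\pm(|\xi|^2,|\eta|^2)$, with
$\det(\xi,\eta)$ a unit. After composing with a map of the required form,
$\sigma$ fixes $|z_1|^2$ and $|z_2|^2$. It is then a rotation
$b\mapsto\zeta b$ of the hexagonal lattice $\{a=c=0\}$, with $\zeta$ a unit
of $E$, and we take $g=\mathrm{diag}(1,\zeta)$.
\end{proof}

\section{Arithmetic: orders containing the Eisenstein integers}

\subsection{Ideals are principal}

Let $H\supset E$ be an indefinite quaternion algebra over $\QQ$. Its reduced
norm $\Nr$ has signature $(2,2)$. Let $I\subset H$ be a lattice of rank $4$
with $EI=I$. Let $n>0$ generate the subgroup of $\QQ$ spanned by $\Nr(I)$,
and consider the integral quadratic form $Q=\Nr/n$ on $I$.

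\begin{lem}\label{lem:rep}
Let $\varepsilon=\pm1$. If $Q$ represents $\varepsilon$ modulo $3$, then $Q$
represents $\varepsilon$.
\end{lem}

\begin{proof}
Given a prime $p$, choose $x\in I$ with $p\nmid Q(x)$, and with
$Q(x)\equiv\varepsilon\bmod3$ if $p=3$. The unit $\varepsilon/Q(x)$ of
$\ZZ_p$ is the norm of some $z\in E\otimes\ZZ_p$: indeed $E$ is unramified at
$p\ne3$, and for $p=3$ this unit is a square. Then $Q(zx)=\varepsilon$, and
(E) applies.
\end{proof}

\begin{prop}\label{prop:principal}
One has $I=Rx$ for some $x\in H^*$, where $R$ is the left order of $I$. In
particular Theorem \ref{thm:main} ii) holds.
\end{prop}

\begin{proof}
The form $Q$ is not identically zero modulo $3$, so there is $x\in I$ with
$Q(x)=\pm1$. Put $R=Ix^{-1}$. This lattice contains $1$ and has the same left
order as $I$, so it suffices to show that it is a ring.

Each $y\in R$ has integral norm, and integral trace $\Nr(1+y)-\Nr(y)-1$.
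Hence $y^2\in R$. Also $R\cap\QQ(j)=E$, so $R=E\oplus E\theta$ for some
$\theta$. Now $R$ contains $\theta^2$ and
\[
\theta j=(\theta+j)^2-\theta^2-j^2-j\theta.
\]
Thus $R\theta\subset R$ and $Rj\subset R$, and $R$ is a ring.
\end{proof}

\subsection{The norm form of $\End(A)$}

We return to the surface $A$ of the introduction, and embed $E$ in $\OO$ by a
generator $J_A$ of $G_A$. Let $M$ be the invariant lattice of $(A,J_A)$. By
(A), the class $L_X$ corresponds to a generator $L$ of $M^*\cap T(A)^\perp$,
and $L^2=\ell/3$. By \eqref{eq:23}, we have $\ell=6d$ if $L\in M$, and
$\ell=2d\equiv2\bmod6$ otherwise.

The space $H_1(A,\QQ)$ is a free $H$-module of rank one, in which $\Lambda$
has left order $\OO$. By Proposition \ref{prop:principal} we can
\emph{identify $\Lambda$ with $\OO$}. Choose an $E$-basis of the form
$1,\theta$.

\begin{lem}\label{lem:norm}
Up to the sign of $L$, one has $L(x,x)=\Nr(x)$. For a suitable $\theta$,
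\begin{equation}\label{eq:norm}
\Nr(z_1+z_2\theta)=|z_1+bz_2|^2-\tfrac{\ell}{6}|z_2|^2,
\end{equation}
where $b=0$ if $3\mid\ell$ and $b=1/r$ otherwise. The index $[\OO^*:\OO^1]$
is $2$ if $9\nmid\ell$, and $1$ if $9\mid\ell$. If $d=1$, then $\OO$ has zero
divisors.
\end{lem}

\begin{proof}
The norm is a Hermitian form on $\Lambda$ with integral values and
$\Nr(1)=1$, so it is a primitive element of $M^*$. The complex structure of
$A$ commutes with $H$. It is therefore right multiplication by a square root
of $-1$ in $H\otimes\RR\simeq M_2(\RR)$, and it preserves $\Nr$. So the class
$\Nr$ has type $(1,1)$ and equals $\pm L$. Its determinant is $-\ell/6$ by
\eqref{eq:M}, which gives \eqref{eq:norm} with $b\in r^{-1}E$, and $b\in E$
exactly when $3\mid\ell$. Replacing $\theta$ by $\pm\theta+z$ with $z\in E$
changes $b$ into $\pm b+z$, so we can normalize $b$ as stated.

By Lemma \ref{lem:rep}, there is a unit of norm $-1$ if and only if
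\eqref{eq:norm} represents $-1$ modulo $3$. If $3\mid\ell$, the form is
$|z_1|^2-d|z_2|^2$, and the condition means that $3\nmid d$. If $3\nmid\ell$,
the value at $(-1,r)$ is $-d\equiv-1\bmod3$. Finally, the form takes the
value $1-d$, at $(1,1)$ in the first case and at $(0,r)$ in the second.
\end{proof}

\subsection{The transcendental lattice determines $A$}

\begin{prop}\label{prop:FM}
One has $A\simeq\hat A$. If $(B,J)$ is a pair and $T(B)$ is Hodge isometric
to $T(A)$, then $B\simeq A$.
\end{prop}

\begin{proof}
The alternating form $\delta(x,y)=\tau(\det(x,y))$ on $\Lambda=E^2$ is
unimodular. The sum of its three images under $G_A$ is zero, so $\delta$ is
orthogonal to $M$ and has type $(1,1)$. A line bundle of class $\delta$
therefore defines an isomorphism $A\to\hat A$.

Put $T=T(A)$ and $F=\{\alpha\in H^2(A,\ZZ)\mid\alpha(1,\cdot)=0\}$. The
elements of $F$ are the alternating forms on $\Lambda/\ZZ\simeq\ZZ^3$, so $F$
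is totally isotropic of rank $3$. For $h$ as in \eqref{eq:M} we have
$\tau(h(1,j))=a$ and $\tau(h(1,z\theta))=\tau(bz)$. Every integral linear
form on $\Lambda/\ZZ$ arises in this way, so $H^2(A,\ZZ)=M+F$. Moreover the
class $f=|z_2|^2$ lies in $M\cap F$, and $f\cdot L=\pm1$ because
$L(1,1)=\pm1$. Hence $M=T+\ZZ f$, and comparing ranks we obtain
\[
H^2(A,\ZZ)=T\oplus F\quad\text{as groups}.
\]
As $H^2(A,\ZZ)$ is unimodular and $F$ is totally isotropic, the pairing
between $T$ and $F$ is perfect. So $H^2(A,\ZZ)$ is the group $T\oplus T^*$
with the form $(t,\varphi)^2=t^2+2\varphi(t)$, and its period is that of $T$.

The torus $B$ is an abelian surface of Picard number $3$, since $\NS(B)$ has
signature $(1,2)$. The same description thus applies to $H^2(B,\ZZ)$, which
is therefore Hodge isometric to $H^2(A,\ZZ)$. We conclude by (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
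If $\Km(B,G_B)\simeq X$, then $T(B)$ and $T(A)$ are Hodge isometric by
\eqref{eq:P}. Apply Proposition \ref{prop:FM}.
\end{proof}

\section{Kummer structures and elliptic points}

\subsection{Automorphisms of order $3$ and the discriminant group}

Fix an orientation of $T=T(A)$, and put $D=T^*/T$. Squares of elements of $D$
are defined modulo $2\ZZ$. Recall that the only Hodge isometries of
$T\otimes\QQ$ are $\pm1$: an isometry in odd dimension has an eigenvalue
$\pm1$, and the Hodge structure $T\otimes\QQ$ is irreducible.

In particular every $J\in\OO^*$ of order $3$ is symplectic. Let $M_J$ be its
invariant lattice. Let $L_J$ be the generator of $M_J^*\cap T^\perp$ for
which $T\oplus\ZZ L_J$ is positively oriented, and put
$\lambda_J=L_J/L_J^2$. The map $M_J\to\ZZ$, $w\mapsto w\cdot L_J$, is onto
with kernel $T$. Hence
\begin{equation}\label{eq:glue}
M_J=T+\ZZ(v_J+\lambda_J)
\end{equation}
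for a vector $v_J\in T^*$, unique modulo $T$, which we regard as an element
of $D$. Taking determinants gives $|D|\,\lambda_J^2=3$. For $J=J_A$ we know
that $\lambda_J^2=3/\ell$. Therefore $|D|=\ell$, and $\lambda_J^2=3/\ell$ for
every $J$. Since $M_J$ is even, $v_J$ belongs to
\[
S=\{v\in D\mid v^2\equiv-3/\ell\bmod2\ZZ\}.
\]

\begin{prop}\label{prop:bij}
The map $J\mapsto v_J$ is a bijection from the set of conjugacy classes of
elements of order $3$ of $\OO^*$ onto $S$, and $v_{J^{-1}}=-v_J$. Each $v_J$
has order $2d$. The surfaces $\Km(A,J)$ and $\Km(A,J')$ are isomorphic if and
only if $v_J$ and $v_{J'}$ generate the same subgroup of $D$.
\end{prop}

\begin{proof}
Inverting $J$ reverses the orientation of $M_J$, so it changes the signs of
$\lambda_J$ and $v_J$. By Proposition \ref{prop:torelli} ii), the elements
$J$ and $J'$ are conjugate if and only if there is an orientation preserving
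Hodge isometry $M_J\to M_{J'}$. Up to a global sign, which preserves the
orientation in rank $4$, the only candidate is the map that is the identity
on $T$ and sends $\lambda_J$ to $\lambda_{J'}$. It carries $M_J$ onto
$M_{J'}$ exactly when $v_J=v_{J'}$ in $D$.

Let $v\in T^*$ represent an element of $S$. Adjoin to $T\otimes\QQ$ an
orthogonal vector $\lambda$ of square $3/\ell$. The lattice
$M'=T+\ZZ(v+\lambda)$ is even, of signature $(3,1)$ and determinant $-3$, and
it carries the period of $A$. By Proposition \ref{prop:torelli} i), it is
Hodge isometric to the invariant lattice of a pair $(B,J)$, and by
Proposition \ref{prop:FM} we may take $B=A$. The isometry $M'\to M_J$ acts by
$\pm1$ on $T$ and sends $\lambda$ to $\pm\lambda_J$. So the class of $v$ is
$v_J$ or $v_{J^{-1}}$.

The order of $v_J$ is the least $n>0$ such that $n\lambda_J=(3n/\ell)L_J$
lies in $M_J$. By \eqref{eq:23}, the group $M_J\cap\QQ L_J$ is generated by
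$L_J$ if $\ell=6d$, and by $3L_J$ if $\ell=2d$. In both cases $n=2d$.

Finally, by \eqref{eq:P} and (B), the two K3 surfaces are isomorphic if and
only if $P_J=M_J^*\cap(T\otimes\QQ)$ and $P_{J'}$ are Hodge isometric. Such
an isometry is $\pm1$, so this means that $P_J=P_{J'}$. But $P_J$ is the dual
of $T+\ZZ v_J$, by \eqref{eq:glue}.
\end{proof}

\subsection{The count}

Put $v_0=v_{J_A}$ and $S_0=S\cap\ZZ v_0$.

\begin{lem}\label{lem:count}
One has $|S_0|=2^s$. If $9\nmid\ell$, then $S=S_0$. If $\ell\equiv18$, $36$
or $0\bmod54$, then $|S|=2^sm$ with $m=1$, $2$ or $3$ respectively.
\end{lem}

\begin{proof}
Let $x\in\ZZ/2d\ZZ$. Then $xv_0\in S$ if and only if $3(x^2-1)/\ell\in2\ZZ$,
that is, $x^2\equiv1\bmod4d$. Writing $x=2u+1$ with $u\in\ZZ/d\ZZ$, this
reads $u(u+1)\equiv0\bmod d$. There are two solutions modulo each prime
power, hence $2^s$ in all.

If $9\nmid\ell$, then $2d$ is the prime-to-$3$ part of $|D|$. So $D$ has only
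one subgroup of order $2d$, and $S=S_0$.

Suppose that $9\mid\ell$, so that $\ell=6d$ and $3\mid d$. Since $v_0$ has
order $2d$ and square $-1/(2d)$, we have $D=\ZZ v_0\oplus v_0^\perp$. The
group $v_0^\perp=P_{J_A}/T$ has order $3$, and by \eqref{eq:23} a generator
$v_1$ has square $2/3$. So $xv_0+yv_1$, with $y\in\{0,\pm1\}$, lies in $S$ if
and only if $x=2u+1$ and
\[
u(u+1)\equiv y^2d/3\bmod d.
\]
Take $y=\pm1$. Each prime factor $p\ne3$ of $d$ still contributes two
solutions. The prime $3$ contributes none if $d/3\equiv1\bmod3$, one if
$d/3\equiv2\bmod3$, and two, by Hensel's lemma, if $d/3\equiv0\bmod3$. Thus
$|S|=2^s+2\cdot2^{s-1}(m-1)=2^sm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} i)]
By Lemma \ref{lem:norm}, we have $d>1$ when $\OO$ lies in a skew field. By
Theorem \ref{thm:dual}, the Kummer structures on $X$ are the conjugacy
classes of subgroups $\{1,J,J^{-1}\}$ of $\OO^*$ such that
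$\Km(A,J)\simeq X$. By Proposition \ref{prop:bij}, they correspond to the
elements of $S_0/\{\pm1\}$. The elements of $S_0$ have order $2d$, so $-1$
acts freely when $d>1$. Hence $\NKS(X)=2^{s-1}$ if $d>1$, and $\NKS(X)=1$ if
$d=1$.

It remains to compute $e_3(\OO)$. Let $J\in\OO^*$ have order $3$. The norm is
positive definite on $\QQ(J)$, hence negative definite on its orthogonal
complement. A unit commuting with $J$ lies in $\QQ(J)$ and has norm $1$. The
conjugacy class of $J$ therefore splits into $[\OO^*:\OO^1]$ classes under
$\OO^1$. A unit conjugating $J$ to $J^{-1}$ anticommutes with $J-J^{-1}$, so
it is orthogonal to $\QQ(J)$ and has norm $-1$. Each $\OO^1$-class of
subgroups thus accounts for two $\OO^1$-classes of elements, and
\[
2e_3(\OO)=[\OO^*:\OO^1]\,|S|.
\]
Lemmas \ref{lem:norm} and \ref{lem:count} now give $e_3(\OO)=2^s$ if
$9\nmid\ell$, and $e_3(\OO)=2^{s-1}m$ if $9\mid\ell$.
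\end{proof}

\section{Concluding remarks}

\subsection{An example and a conjecture}

Every positive $\ell\equiv0,2\bmod6$ occurs. Indeed, let $L\in M^*$ be the
right-hand side of \eqref{eq:norm}, and apply Proposition \ref{prop:torelli}
to a very general period in $L^\perp$.

\begin{example}\label{ex:180}
Take $\ell=180\equiv18\bmod54$, so that $d=30$. The form $|z_1|^2-30|z_2|^2$
is anisotropic because $2$ is inert in $E$, and so $H$ is a skew field. Here
$\NKS(X)=e_3(\OO)=4$, whereas the formula of \cite[Theorem 3]{R} would give
$8$ Kummer structures. The exact values in the table of
\cite[Section 4.3]{R} do agree with Theorem \ref{thm:main}.
\end{example}

For $\ell=6d$, formula \eqref{eq:norm} shows that $\theta$ is orthogonal to
$E$ and has norm $-d$. So $\theta^2=d$ and $\theta j=\bar j\theta$, and
Proposition \ref{prop:bij} and Lemma \ref{lem:count} give:

\begin{cor}
Let $d\ge1$ have $s$ distinct prime factors. The unit group of the order
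$E\oplus E\theta$, with $\theta^2=d$ and $\theta j=\bar j\theta$, has $2^sm$
conjugacy classes of elements of order $3$. Here $m=3$ if $9\mid d$, $m=2$ if
$d\equiv6\bmod9$, and $m=1$ otherwise.
\end{cor}

For $9\nmid d$ this is due to Cartwright and Roulleau \cite[Theorem 1.2]{CR}.
For $9\mid d$ it is their Conjecture 2.

\subsection{Moduli}

Lemma \ref{lem:norm} also explains the irreducibility statement of
\cite[Theorem 4]{R}: for fixed $\ell>0$, all the $(A,G_A)$ belong, up to
isomorphism, to one family over a half-plane. In a suitable basis $L$ is the
form \eqref{eq:norm}, and the periods orthogonal to $L$ form two half-planes.
The class $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ has
square $2$ and is orthogonal to $L$. The reflection in this class exchanges
the half-planes and reverses the orientation of $M$. By Proposition
\ref{prop:torelli} it replaces $(A,J_A)$ by $(A,J_A^{-1})$, which leaves
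$(A,G_A)$ unchanged.

\end{document}
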